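\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\II}{\mathfrak{I}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf On the illumination of convex bodies by affine subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
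\small
Bezdek's Generalized Illumination Conjecture of 1994 asserts that no convex body in $\R^n$ needs more $\ell$-dimensional affine subspaces to be illuminated than the cube does. We disprove it in every dimension $n\gs 320$. For large $n$ it fails whenever $n/4\ls \ell\ls n-C\sqrt n$, and there are also 1-unconditional counterexamples. The largest possible illumination number changes from at most linear to exponential in the codimension $n-\ell$ when the latter has order $\sqrt n$. On the other hand, by extending the deep illumination of Sun and Vritsiou from directions to subspaces, we prove the conjecture for 1-symmetric bodies when $\ell\gs\lfloor n/2\rfloor$, and up to an additive term $n-1$ for every $\ell$.
\end{abstract}

\section{Introduction}

Let $K\subset\R^n$ be a \emph{convex body}, that is, a compact convex set with interior points. A point $p\notin K$ \emph{illuminates} $x\in\partial K$ if $x+\varepsilon(x-p)\in\intr K$ for some $\varepsilon>0$. Bezdek \cite{B91,B94} proposed using larger light sources. Call an $\ell$-dimensional affine subspace an \emph{$\ell$-flat}, and say that a flat disjoint from $K$ illuminates $x$ if one of its points does. For $0\ls\ell\ls n-1$, the least number of such $\ell$-flats which together illuminate $\partial K$ is the \emph{$\ell$-dimensional illumination number} $\II_\ell(K)$. These numbers are affine invariants, and
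\[
\II_0(K)\gs\II_1(K)\gs\cdots\gs\II_{n-1}(K)=2 .
\]
By \cite{B94}, $\II_\ell(K)$ is also the least number of open cylinders $\intr K+L$, with $L$ an $\ell$-flat, needed to cover $K$. We write $\CC^n=[-1,1]^n$.

\bigskip

\noindent{\bf The Generalized Illumination Conjecture} (Bezdek \cite{B94}){\bf .} Every convex body $K\subset\R^n$ satisfies $\II_\ell(K)\ls\II_\ell(\CC^n)$ for all $0\ls\ell\ls n-1$.
{\let\thefootnote\relax\footnotetext{\emph{Keywords:} illumination by affine subspaces, deep illumination, covering codes, random polytopes}
\footnotetext{\emph{2020 Mathematics Subject Classification:} 52A40, 52C17 (Primary); 52A23, 94B75 (Secondary)}}

\bigskip

The case $\ell=0$ is the inequality $\II_0(K)\ls 2^n$ conjectured by Hadwiger and Boltyanski. Gorodzha \cite{Gor} has recently shown that $\II_0(K)\ls 2^{n+O(\log n)}$, so in that case the cube does have the largest exponential rate. For other $\ell$, the survey \cite[Section 3.1]{BK} records the following.
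\begin{itemize}
\item The conjecture holds for zonoids \cite{B94}, and more generally for belt bodies.
\item It holds for smooth bodies, which attain the smallest possible value $\lceil\frac{n+1}{\ell+1}\rceil$ \cite{B94}.
\item It holds for $\ell=n-2$, since $\II_{n-2}(K)=2$ whenever $n\gs3$ \cite{B94}.
\item Let $\kappa(n,\ell)$ be the least size of a binary code of length $n$ and covering radius at most $\ell$. Then
\begin{equation}\label{eq:cube}
2^n\Big/\sum_{i=0}^{\ell}\binom ni\ \ls\ \II_\ell(\CC^n)\ \ls\ \kappa(n,\ell),
\end{equation}
by results of Bezdek \cite{B94} and Kiss \cite{Kiss} respectively (see also \cite{BKM}). In particular, $\II_\ell(\CC^n)=2$ for $\ell\gs\lfloor n/2\rfloor$.
\end{itemize}

Our starting point is the work on bodies which share symmetries with the cube. A body is \emph{1-unconditional} if it is invariant under sign changes of the coordinates, and \emph{1-symmetric} if it is also invariant under their permutations. For 1-symmetric bodies, the case $\ell=0$ was proved by Tikhomirov \cite{Tik} in large dimensions, and by Sun and Vritsiou \cite{SV} in all dimensions, through their notion of \emph{deep illumination}. Rotem, Schejter and Slomka \cite{RSS} have since refined this method and adapted it to complex bodies.

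The purpose of this paper is to carry deep illumination over to flats, and to find out how much of the conjecture survives without the symmetry that the method uses. We will see that 1-symmetric bodies follow the cube closely for every $\ell$, whereas the conjecture is false in general, and is already false for 1-unconditional bodies. The exact statements are in Subsection \ref{subsec:results}.

\section{Preliminaries, and statements of the results}

We write $[n]=\{1,\ldots,n\}$, $e_1,\ldots,e_n$ for the standard basis, $|\cdot|$ for the Euclidean norm, and $\supp x=\{i:x_i\neq0\}$. Projections are orthogonal, and the interior of a projected body is taken within the range of the projection. A direction $d$ illuminates $x\in\partial K$ if $x+\varepsilon d\in\intr K$ for some $\varepsilon>0$. Equivalently, $\langle d,u\rangle<0$ for every outer normal $u\neq0$ of $K$ at $x$.

The first two lemmas are elementary, and close to the reformulations in \cite{B94}. A \emph{flat of directions} will mean a flat which does not contain the origin.

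\begin{lemma}\label{lem:directions}
Let $D_1,\ldots,D_N$ be $\ell$-flats of directions. If each $x\in\partial K$ is illuminated by a direction in $\bigcup_aD_a$, then $\II_\ell(K)\ls N$.
\end{lemma}
\begin{proof}
By compactness there are $\rho>0$ and finitely many pairs $(\varepsilon,d)$, with $\varepsilon>0$ and $d\in\bigcup_aD_a$, such that for every $x\in\partial K$ one of the points $x+\varepsilon d$ is the centre of a ball of radius $\rho$ in $K$. For large $R$ the flats $-RD_a$ miss $K$, and $p=-Rd$ satisfies $x+\frac\varepsilon R(x-p)=x+\varepsilon d+\frac\varepsilon Rx\in\intr K$.
\end{proof}

\begin{lemma}\label{lem:projection}
Let $T:\R^n\to\R^k$ be a linear surjection, $k\gs1$, and let $x\in\partial K$.
\begin{itemize}
\item[(a)] If $0\in\intr K$ and a point of $\ker T$ illuminates $x$, then $Tx\in\intr TK$.
\item[(b)] If $Tx\in\intr TK$, then every translate of $\ker T$ which misses $K$ illuminates $x$.
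\item[(c)] $\II_{n-k}(K)\ls\II_0(TK)$.
\end{itemize}
\end{lemma}
\begin{proof}
Recall that $T(\intr K)=\intr TK$. In (a), both $0$ and $(1+\varepsilon)Tx$ belong to $\intr TK$, and hence so does $Tx$.

In (b) there is $d\in\ker T$ with $x+d\in\intr K$. Take $p_0$ in the translate and put $p=p_0-Rd$. Then $x+\frac1R(x-p)=x+d+\frac1R(x-p_0)\in\intr K$ for large $R$.

For (c), take the flats $T^{-1}(q)$, where $q$ runs over a smallest set of points illuminating $TK$. By (b), we need only consider $x$ with $Tx\in\partial(TK)$. For some $q$ we have $Tx+\varepsilon(Tx-q)=Tz$ with $z\in\intr K$, and then $x-(z-x)/\varepsilon$ is a point of $T^{-1}(q)$ which illuminates $x$.
\end{proof}

\begin{corollary}\label{cor:count}
Let $0\in\intr K$, $x_1,\ldots,x_N\in K$ and $\ell\ls n-2$. For a projection $P$, put
\[
J(P)=\{j\in[N]:Px_j\in\intr PK\}.
\]
If $|J(P)|\ls m$ for every $P$ of rank $n-\ell-1$, then $\II_\ell(K)\gs N/m$.
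\end{corollary}
\begin{proof}
Each $\ell$-flat lies in the kernel of such a projection. For an illuminating family of flats, the corresponding sets $J(P)$ cover $[N]$ by Lemma \ref{lem:projection}(a). (If $x_j\in\intr K$, then $j$ belongs to all of them.)
\end{proof}

When $K=\conv\{\pm x_1,\ldots,\pm x_N\}$, no point $\pm Px_j$ with $j\in J(P)$ is a vertex of $PK$. Therefore
\begin{equation}\label{eq:hull}
Px_j\in\conv\{\pm Px_i:i\notin J\}\qquad\text{whenever }j\in J\subseteq J(P).
\end{equation}

\subsection{Comparing with the case of point sources}\label{subsec:results}

Sun and Vritsiou's argument has two steps. First, a boundary point $x$ of a 1-symmetric body is illuminated by any direction which has signs opposite to those of $x$ on $\supp x$, and which has one dominant coordinate, lying in $\supp x$. Second, $2^n$ directions, obtained for example from a Gray code, suffice to serve every $x\neq0$ in this way. Thus the extra requirement costs nothing compared with illuminating the cube.

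The first step needs the permutations of the coordinates. Our first two theorems show that, for flats, the conjectured inequality itself fails without them.

\medskip

\noindent{\bf Theorem A.} For all $0\ls\ell\ls n-2$ there is an origin-symmetric polytope $K\subset\R^n$ with
\[
\II_\ell(K)\gs\frac1{12n^3}\Bigl(\frac32\Bigr)^{n/2}3^{-\ell/4}.
\]
Consequently, the Generalized Illumination Conjecture is false for $\ell=\lfloor n/2\rfloor$ in every dimension $n\gs320$. For large $n$, it fails by a factor exponential in $n$ for all $n/4\ls\ell\ls n/2$.

\medskip

\noindent{\bf Theorem B.} Let $\varepsilon\in(0,1)$ and $M\gs1$. For all sufficiently large $n$ there is a 1-unconditional polytope $\UU\subset\R^n$, with vertices in $\{-1,0,1\}^n$, such that $\II_\ell(\UU)\gs M$ for all $\ell\ls(1-\varepsilon)n$.

\medskip

With the permutations, both steps extend to flats.

\medskip

\noindent{\bf Theorem C.} Let $\B\subset\R^n$ be a 1-symmetric convex body, and let $0\ls\ell\ls n-1$. Then
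\[
\II_\ell(\B)\ls\min\bigl\{\kappa(n,\ell),\ \II_\ell(\CC^n)+n-1\bigr\}.
\]
In particular, $\II_\ell(\B)\ls\II_\ell(\CC^n)$ if $\ell\gs\lfloor n/2\rfloor$, or if there is a perfect binary code of length $n$ and radius $\ell$ (for example, if $\ell=1$ and $n+1$ is a power of $2$).

\medskip

Finally, we find what replaces the conjectured value $2$ when $\ell\gs n/2$.

\medskip

\noindent{\bf Theorem D.} For $1\ls k\ls n$, let $\mathfrak M(n,k)$ be the maximum of $\II_{n-k}(K)$ over all convex bodies $K\subset\R^n$.
\begin{itemize}
\item[(i)] If $k\ls\sqrt n/15$, then $\mathfrak M(n,k)\ls8k+1$.
\item[(ii)] If $k\gs3\cdot10^4\sqrt n$, then $e^{k/40000}\ls\mathfrak M(n,k)\ls2^{k+O(\log k)}$.
\end{itemize}

Theorems A and D together disprove the conjecture for all $n/4\ls\ell\ls n-3\cdot10^4\sqrt n$ once $n$ is large. We have not optimised the constants. We do not decide the conjecture outside this range; in particular, the case $\ell=0$ remains open. Nor do we know whether the term $n-1$ in Theorem C can always be removed.

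Theorems A and B are proved in Section \ref{sec:counter}, Theorem C in Section \ref{sec:deep}, and Theorem D in Section \ref{sec:threshold}. The counterexamples are probabilistic. For $\ell=0$, exponential lower bounds from random points go back to Erd\H{o}s and F\"uredi \cite{EF} (through acute sets) and to Nasz\'odi \cite{Nas}. Treating all projections of a random polytope at once follows the pattern of Gluskin \cite{Glu}.

\section{Polytopes which `beat' the cube}\label{sec:counter}

\subsection{Random points on the sphere}

\begin{lemma}\label{lem:sphere}
Let $P$ be a projection of rank $k=n-\ell-1\gs1$, let $z$ be a vector in its range with $|z|\ls1$, and let $x$ be uniformly distributed on $S^{n-1}$. Then
\[
\PP\Bigl(|Px|^2\ls|\langle x,z\rangle|+\frac1{6n}\Bigr)\ls q:=\frac92\sqrt n\,\Bigl(\frac23\Bigr)^n3^{\ell/2}.
\]
\end{lemma}
\begin{proof}
We may assume that $|z|=1$, and that $x=g/|g|$ for a standard Gaussian vector $g$. Put $\alpha=\frac16(1+\frac1n)$. Since $|a|\ls\frac32a^2+\frac16$ for all real $a$, the event implies
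\[
\Phi(g):=\tfrac32\langle g,z\rangle^2+\alpha|g|^2-|Pg|^2\gs0 .
\]
The quadratic form $\Phi$ has eigenvalues $\lambda=\alpha+\frac12,\ \alpha-1,\ \alpha$, with multiplicities $1,\ k-1,\ \ell+1$. Take $t=\frac34(1-\frac1n)$. Then $2t\alpha\ls\frac14$, so the three values of $1-2t\lambda$ are at least $\frac3{4n}$, $\frac94(1-\frac2{3n})$ and $\frac34$. Also $(1-\frac2{3n})^{n/2}\gs\frac23$. Hence the probability is at most
\[
\E e^{t\Phi(g)}=\prod_\lambda(1-2t\lambda)^{-1/2}\ls\Bigl(\frac{4n}3\Bigr)^{1/2}\cdot\frac32\Bigl(\frac23\Bigr)^{n-\ell-2}\cdot\Bigl(\frac43\Bigr)^{(\ell+1)/2}=q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $\Theta=(3/2)^{n/2}3^{-\ell/4}$, so that $q=\frac92\sqrt n\,\Theta^{-2}$. We may assume that $\Theta>24n^3$, since $\II_\ell\gs2$ always. Let
\[
m=n^2,\qquad N=\Bigl\lfloor\frac{\Theta}{11n}\Bigr\rfloor\gs\frac{\Theta}{12n}.
\]
Choose $x_1,\ldots,x_N$ independently and uniformly on $S^{n-1}$, and let $K=\conv\{\pm x_i\}$. Almost surely $K$ is a convex body. By the usual volume estimate, the set of projections of rank $n-\ell-1$ contains a $\frac1{12n}$-net $\mathcal N$ in the operator norm with $|\mathcal N|\ls(1+24n)^{n^2}\ls(25n)^m$.

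Suppose that $|J(P')|\gs m$ for some $P'$ of this rank, and choose $J\subseteq J(P')$ of size $m$. By \eqref{eq:hull}, for each $j\in J$ there is $i\notin J$ with $\langle x_j,P'x_j\rangle\ls|\langle x_j,P'x_i\rangle|$. The element $P\in\mathcal N$ nearest to $P'$ then satisfies
\begin{equation}\label{eq:bad}
|Px_j|^2\ls\max_{i\notin J}|\langle x_j,Px_i\rangle|+\frac1{6n}\qquad\text{for all }j\in J.
\end{equation}
Fix $P$ and $J$, and condition on $(x_i)_{i\notin J}$. The $m$ events in \eqref{eq:bad} become independent, and each has probability at most $Nq$ by Lemma \ref{lem:sphere}. Thus the probability that \eqref{eq:bad} holds for some $P$ and $J$ is at most
\[
(25n)^mN^m(Nq)^m\ls\Bigl(\frac{112.5}{121\sqrt n}\Bigr)^m<1 .
\]
For some choice of the points, Corollary \ref{cor:count} therefore gives $\II_\ell(K)\gs N/m\gs\Theta/(12n^3)$.

For $\ell=\lfloor n/2\rfloor$ this bound is at least $e^{0.0654n}/(12n^3)$. The latter increases for $n\gs46$ and exceeds $3$ at $n=320$, whereas $\II_\ell(\CC^n)=2$.

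For the last assertion, let $\tau=\ell/n$ and $H(\tau)=-\tau\ln\tau-(1-\tau)\ln(1-\tau)$. With positive probability, $\lceil n2^n/\binom n\ell\rceil$ random words form a code of covering radius at most $\ell$. Since $\binom n\ell\gs e^{nH(\tau)}/(n+1)$, it follows from \eqref{eq:cube} that
\[
\frac{\II_\ell(K)}{\II_\ell(\CC^n)}\gs e^{nf(\tau)-O(\log n)},\qquad f(\tau)=\tfrac12\ln\tfrac32-\tfrac\tau4\ln3-\ln2+H(\tau).
\]
The function $f$ is concave, with $f(1/4)>0.003$ and $f(1/2)>0.06$. Hence $f>0.003$ on $[\frac14,\frac12]$.
\end{proof}

\subsection{A 1-unconditional example}

The vectors in $\{-1,0,1\}^n$ with exactly $s$ non-zero coordinates are the vertices of a 1-symmetric body. By Theorem C, two flats of dimension $\lfloor n/2\rfloor$ illuminate it. We now keep all the signs, but only a random selection of the supports.

We use Warren's theorem \cite{War} in the following form (see \cite{Alon}): $r$ real polynomials of degree at most $s$ in $v\ls r$ variables have at most $(8esr/v)^v$ sign patterns, zeros allowed.

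\begin{proof}[Proof of Theorem B]
It suffices to treat $\ell=\lfloor(1-\varepsilon)n\rfloor$. Put $\rho=\varepsilon/2$. All projections below have rank $n-\ell-1$, which is at least $\rho n$ for large $n$. Let $\gamma=1/(5M)$, and fix an integer $s\gs3$ so large that
\[
e^{-\rho^2s/2}\ls\gamma\qquad\text{and}\qquad\rho s/2-1\gs3\sqrt s+2 .
\]
Put $\eta=s^{-2}$ and $N=n^3$. Implied constants may depend on $s$.

Choose tuples $S_1,\ldots,S_N$ independently and uniformly from $[n]^s$. Let $x_j$ be the indicator vector of the set of entries of $S_j$, and let $\UU$ be the convex hull of all sign changes of all the $x_j$. With probability tending to $1$ every index occurs in some tuple, and then $\UU$ is a convex body. We need two further properties of the tuples.

\smallskip

\emph{Regular tuples.} For a projection $P$ and $T\subseteq[n]$, let $Q_T$ be the projection onto the span of $\{Pe_i:i\in T\}$. Call a tuple $S$ \emph{regular} for $P$ if its entries are distinct and
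\[
\sum_{i\in S}P_{ii}\gs\frac{\rho s}2,\qquad|Q_{S\setminus\{i\}}e_i|\ls\eta\quad\text{for all }i\in S .
\]
For a uniformly random index $i$, the variable $P_{ii}\in[0,1]$ has mean at least $\rho$, while $\E|Q_Te_i|^2\ls|T|/n$ for fixed $T$. By the inequalities of Hoeffding and Markov, a random tuple is irregular for a fixed $P$ with probability at most $\gamma+O(1/n)\ls2\gamma$.

The principal submatrix $P_T$ is the Gram matrix of $(Pe_i)_{i\in T}$. So, for $i\notin T$ and with $\det P_\emptyset=1$,
\[
\det P_{T\cup\{i\}}-(P_{ii}-\eta^2)\det P_T=\bigl(\eta^2-|Q_Te_i|^2\bigr)\det P_T .
\]
We have $|Q_{S\setminus\{i\}}e_i|\ls\eta$ exactly when the left-hand side is non-negative for all $T\subseteq S\setminus\{i\}$. The set of regular tuples is thus determined by the signs of $O(n^s)$ polynomials of degree at most $s$ in the $n^2$ entries of $P$. By Warren's theorem there are $e^{O(n^2\log n)}$ possibilities for this set. For each of them, Hoeffding's inequality bounds the probability of having more than $3\gamma N$ irregular $S_j$ by $e^{-2\gamma^2N}$. Hence, with probability tending to $1$, \emph{for every $P$ at most $3\gamma N$ of the $S_j$ are irregular}.

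\smallskip

\emph{Crowded tuples.} Call $i,l\in[n]$ neighbours if $|P_{il}|>\eta$, allowing $i=l$. The rows of $P$ have norm at most $1$, so this graph has degrees at most $s^4$. Call $S_j$ \emph{crowded} if, for some $j'\neq j$, at least four entries of $S_j$ have a neighbour in $S_{j'}$.

Fix a graph with degrees at most $s^4$. Given $S_1,\ldots,S_{j-1}$, the probability that $S_j$ is crowded by one of them is at most $Ns^4(s^5/n)^4=O(1/n)$. So the probability that this happens for at least $\gamma N$ indices $j$ is at most $2^N(O(1/n))^{\gamma N}$. The same is true with the order of the tuples reversed, and there are at most $2^{n^2}$ graphs. Hence, with probability tending to $1$, \emph{for every $P$ at most $2\gamma N$ of the $S_j$ are crowded}.

\smallskip

Fix tuples with these properties, and any $P$. Let $S=S_j$ be regular and not crowded, and put
\[
v_i=Pe_i-Q_{S\setminus\{i\}}e_i,\qquad u=\sum_{i\in S}v_i .
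\]
The vector $v_i$ lies in the range of $P$, and is the component of $Pe_i$ orthogonal to all $Pe_l$ with $l\in S\setminus\{i\}$. Thus, for $i\in S$, we have $u_i=|v_i|^2\gs P_{ii}-\eta^2$, and
\[
\langle u,x_j\rangle=\sum_{i\in S}|u_i|\gs\rho s/2-1 .
\]
If $S'$ is the set of entries of any other tuple, then at most three $i\in S$ have a neighbour in $S'$, so
\[
\sum_{l\in S'}|u_l|\ls\sum_{i\in S}\Bigl(\sum_{l\in S'}|P_{il}|+\sqrt s\,\eta\Bigr)\ls3\sqrt s+s^2\eta+s^{3/2}\eta\ls3\sqrt s+2 .
\]
It follows that $u$ is an outer normal of $\UU$ at $x_j$. Since $u$ is in the range of $P$, we get $j\notin J(P)$. Therefore $|J(P)|\ls5\gamma N=N/M$, and Corollary \ref{cor:count} completes the proof.
\end{proof}

\section{One family of flats for all 1-symmetric bodies}\label{sec:deep}

The relative sizes of the coordinates vary along a flat, so it is convenient to relax the definition in \cite{SV}. We ask that the support as a whole be dominant.

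\begin{definition}
A direction $d$ \emph{deep illuminates} $x\in\R^n\setminus\{0\}$ if
\[
d_ix_i<0\ \text{ for all }i\in\supp x,\qquad\text{and}\qquad\sum_{i\in\supp x}|d_i|>\sum_{i\notin\supp x}|d_i| .
\]
A family of flats of directions is \emph{deep} if every $x\neq0$ is deep illuminated by a vector in their union.
\end{definition}

The next lemma is the corresponding form of the criterion in \cite{SV}. The comparison of the coordinates of a normal comes from \cite{Tik}.

\begin{lemma}\label{lem:deep}
Let $\B$ be 1-symmetric and $x\in\partial\B$. If $d$ deep illuminates $x$, then $d$ illuminates $x$.
\end{lemma}
\begin{proof}
Let $S=\supp x$, and let $u\neq0$ be an outer normal at $x$. Comparing $x$ with its sign changes gives $u_ix_i\gs0$ for all $i$. Moving a non-zero coordinate of $x$, with a suitable sign, to a position outside $S$ gives $|u_i|\ls|u_j|$ for $i\notin S$ and $j\in S$. Let $\mu=\max_{i\notin S}|u_i|$, with $\mu=0$ if $S=[n]$. Then
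\[
\langle d,u\rangle\ls-\sum_{j\in S}|u_j||d_j|+\mu\sum_{i\notin S}|d_i| .
\]
If $\mu>0$, this is negative because $|u_j|\gs\mu$ on $S$. If $\mu=0$, it is negative because $u\neq0$.
\end{proof}

We give two constructions of deep families. In the first, the Gray code turns sign vectors into sets of sign changes, and a Hamming ball of such sets is realised by the roots of polynomials. Moving the roots then makes the directions deep. The resulting bound is the one Kiss \cite{Kiss} obtained for the cube. For $\ell=0$ the construction is essentially the combinatorial one in \cite{SV}.

\begin{proposition}\label{prop:code}
For $0\ls\ell\ls n-1$ there is a deep family of at most $\kappa(n,\ell)$ flats of dimension $\ell$.
\end{proposition}
\begin{proof}
Identify binary words with subsets of $[n]$. Let $\mathcal W$ be a code of size $\kappa(n,\ell)$ and covering radius at most $\ell$, and set
\[
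r=\max_{A\subseteq[n]}\ \min_{W\in\mathcal W}\bigl|(A\triangle W)\setminus\{1\}\bigr|\ls\ell .
\]
After translating the code, we may assume that the maximum is attained at $A=\emptyset$, so that
\begin{equation}\label{eq:hole}
|W\setminus\{1\}|\gs r\qquad\text{for all }W\in\mathcal W .
\end{equation}
Moreover, for every $A\subseteq[n]$ there is $W\in\mathcal W$ with
\begin{equation}\label{eq:near}
|A\triangle W|\ls\ell\qquad\text{and}\qquad|(A\triangle W)\setminus\{1\}|\ls r .
\end{equation}
Indeed, the first inequality implies the second if $r=\ell$, and the second implies the first if $r<\ell$.

Put $\gamma_i(A)=(-1)^{|A\cap[i]|}$, $M=(2n)^n$ and $R=nM^2$. For $W\in\mathcal W$, let $\lambda_i(W)=R^i$ if $i\in W\cup\{1\}$, and $\lambda_i(W)=1$ otherwise. Define
\[
D_W=\Bigl\{\bigl(\gamma_i(W)\lambda_i(W)f(i)\bigr)_{i=1}^n\ :\ f\text{ is a polynomial},\ \deg f\ls\ell,\ f(0)=1\Bigr\}.
\]
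A polynomial of degree at most $n-1$ is determined by its values on $[n]$, so $D_W$ is an $\ell$-flat which avoids the origin.

Let $x\neq0$, $S=\supp x$ and $a=\min S$. Define signs by $\sigma_0=1$ and
\[
\sigma_i=\begin{cases}-\sign x_i&\text{if }i\in S,\\ \sign x_a&\text{if }1\ls i<a,\\ \sigma_{i-1}&\text{if }i>a,\ i\notin S.\end{cases}
\]
Let $A=\{i\in[n]:\sigma_i\neq\sigma_{i-1}\}$. Then $\sigma_i=\gamma_i(A)$ and $A\subseteq S\cup\{1\}$, and $a\in A$ if $a>1$. Choose $W$ as in \eqref{eq:near}.

We claim that $W\cup\{1\}$ meets $S$. Otherwise $a>1$, and $A\setminus\{1\}$ is a non-empty set disjoint from $W$. Then \eqref{eq:hole} gives $|(A\triangle W)\setminus\{1\}|\gs r+1$, contrary to \eqref{eq:near}. Let $b$ be the largest element of $(W\cup\{1\})\cap S$.

Now put $E=A\triangle W$, and let $d\in D_W$ correspond to
\[
f(t)=\prod_{j\in E}\Bigl(1-\frac t{t_j}\Bigr),\qquad t_j=\begin{cases}j-\frac12&\text{if }j\in S,\\ j-R^{-n}&\text{if }j\notin S.\end{cases}
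\]
Since $j-1<t_j<j$, we have $\sign f(i)=\gamma_i(E)$, and so $\sign d_i=\gamma_i(W)\gamma_i(E)=\sigma_i$. Thus $d_ix_i<0$ on $S$. Estimating each factor $|t_j-i|/t_j$, with $\frac12\ls t_j\ls n$, gives
\[
|f(i)|\ls M\ \ (i\in[n]),\qquad|f(i)|\gs M^{-1}\ \ (i\in S),\qquad|f(i)|\ls MR^{-n}\ \ (i\in E\setminus S).
\]
In particular $|d_b|\gs R^b/M$. If $i\in W$ and $i>b$, then $i\notin S\cup\{1\}$, so $i\in E\setminus S$ and $|d_i|\ls M$. Every other $i\neq b$ has $\lambda_i(W)\ls R^{b-1}$. Therefore
\[
\sum_{i\neq b}|d_i|\ls(n-1)MR^{b-1}<R^b/M\ls|d_b| ,
\]
and $d$ deep illuminates $x$.
\end{proof}

The second construction starts from an arbitrary optimal family for the cube.

\begin{proposition}\label{prop:rescale}
For $0\ls\ell\ls n-1$ there is a deep family of at most $\II_\ell(\CC^n)+n-1$ flats of dimension $\ell$.
\end{proposition}
\begin{proof}
A point which illuminates a vertex of $\CC^n$ lies in the same open orthant as that vertex. So there are $\ell$-flats $D_1,\ldots,D_N$, with $N\ls\II_\ell(\CC^n)$, which avoid the origin and together meet every open orthant. After discarding redundant flats, some open orthant is met only by $D_1$. Changing the signs of coordinates, we may assume that it is the positive one. For each $\sigma\in\{-1,1\}^n$, mark a point $w^\sigma$ with signs $\sigma$ on one of the flats. Marked points will be moved along with their flats.

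Let $a\gs2$. Separating $D_a$ from the open positive orthant gives a non-zero $\lambda\in[0,\infty)^n$ with $\langle\lambda,\cdot\rangle\ls0$ on $D_a$. Translate $D_a$ by $-(\varepsilon,\ldots,\varepsilon)$, with $\varepsilon>0$ so small that its marked points keep their signs. Now $\langle\lambda,\cdot\rangle<0$ on the flat, which therefore still avoids the origin. Perturb $\lambda$ so that all its coordinates are positive and the strict inequality persists at the marked points. Then apply the diagonal map with entries $\lambda_i$ to the flat. After this, each of its marked points has a negative sum of coordinates.

Replace $D_1$ by $n$ copies. In the $j$-th copy, multiply the $j$-th coordinate by a factor so large that $|w_j|>\sum_{i\neq j}|w_i|$ at every marked point $w$.

Given $x\neq0$, put $\sigma_i=-\sign x_i$ on $S=\supp x$, and $\sigma_i=1$ elsewhere. If $w^\sigma$ was marked on $D_1$, then its image in the $j$-th copy deep illuminates $x$ for any $j\in S$. Otherwise its image $w$ satisfies
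\[
\sum_{i\in S}|w_i|\gs\sum_{w_i<0}|w_i|>\sum_{w_i>0}|w_i|\gs\sum_{i\notin S}|w_i| ,
\]
so $w$ deep illuminates $x$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The bound follows from the two propositions and Lemmas \ref{lem:deep} and \ref{lem:directions}. If $\ell\gs\lfloor n/2\rfloor$, the code $\{\emptyset,[n]\}$ gives $\kappa(n,\ell)=2=\II_\ell(\CC^n)$. If a perfect code exists, the two bounds in \eqref{eq:cube} coincide.
\end{proof}

\begin{remark}
For $\ell\ls n/2-\sqrt{n\ln n}$, Hoeffding's inequality and \eqref{eq:cube} give $\II_\ell(\CC^n)\gs n^2$. In this range, therefore, $\II_\ell(\B)\ls(1+\frac1n)\II_\ell(\CC^n)$ for every 1-symmetric $\B$.
\end{remark}

\section{The worst case in terms of the codimension}\label{sec:threshold}

\subsection{Small codimension: linearly many flats suffice}

We select contact points in the manner of Dvoretzky and Rogers \cite{DR}.

\begin{proof}[Proof of Theorem D(i)]
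We may assume that the Euclidean unit ball is the ellipsoid of least volume containing $K$. By John's theorem there is a random unit vector $v\in K$ with $\E|Qv|^2=\operatorname{rank}(Q)/n$ for every projection $Q$.

Split the indices $1,\ldots,2k(8k+1)$ into $8k+1$ consecutive blocks of length $2k$. We choose unit vectors $v_j\in K$ successively, and write $f_j$ for their Gram--Schmidt orthonormalisation. Let $Q_j$ be the projection onto the span of all $f_i$ with $i<j$, and $Q_j'$ the projection onto the span of those among them whose index is in the block of $j$. By Markov's inequality we can choose $v_j$ with
\[
|Q_jv_j|^2\ls\frac{6k(8k+1)}n\ls\frac14,\qquad|Q'_jv_j|^2\ls\frac{6k}n .
\]
Then $\frac34\ls\langle v_j,f_j\rangle\ls1$, and the sum of $|\langle v_j,f_i\rangle|$ over the other indices $i$ of the block is at most $\sqrt{12k^2/n}\ls\frac14$.

For each block, relabel its indices as $1,\ldots,2k$, and define $T:\R^n\to\R^k$ by $Tx=(\langle x,f_{2i-1}-f_{2i}\rangle)_{i=1}^k$. The points $Tv_{2i-1}$ and $Tv_{2i}$ are within $\ell_1$-distance $\frac12$ of $e_i$ and $-e_i$ respectively. Hence the support function of $TK$ is at least $\frac12\|\cdot\|_\infty$, which means that $TK\supseteq\{y:\|y\|_1\ls\frac12\}$.

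If $x\in K$ and $Tx\notin\intr TK$, it follows that $\sum_{i=1}^{2k}|\langle x,f_i\rangle|\gs\frac12$, and so $\sum_{i=1}^{2k}\langle x,f_i\rangle^2\gs\frac1{8k}$. Since $|x|\ls1$, this cannot happen for all $8k+1$ blocks. By Lemma \ref{lem:projection}(b), one translate of each of the $8k+1$ kernels suffices to illuminate $K$.
\end{proof}

\subsection{Large codimension: exponentially many flats are needed}

Let $m=10n$, and let $\Gamma$ be an $m\times n$ matrix with independent standard Gaussian entries. We write $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:gauss}
Let $Y$ be a fixed $m\times n$ matrix, and let $P$ range over the projections of rank $k$. Then
\[
\PP\Bigl(\max_P\|\Gamma P\|_{HS}^2>36nk\Bigr)\ls e^{-nk},\qquad\PP\Bigl(\min_P\|(\Gamma-Y)P\|_{HS}^2\ls nk\Bigr)\ls e^{-nk/2}.
\]
\end{lemma}
\begin{proof}
We use two standard facts (see \cite{DS}). The extreme singular values of an $a\times n$ standard Gaussian matrix, $a\gs n$, satisfy $\sqrt a-\sqrt n\ls\E s_{\min}\ls\E s_{\max}\ls\sqrt a+\sqrt n$. A 1-Lipschitz function of a standard Gaussian vector deviates from its mean by at least $t$, in a given direction, with probability at most $e^{-t^2/2}$.

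The function $\max_P\|\Gamma P\|_{HS}$ is 1-Lipschitz and at most $\sqrt k\,s_{\max}(\Gamma)$. Its mean is thus at most $(\sqrt{10}+1)\sqrt{nk}$, which gives the first bound.

Next choose a $9n\times m$ matrix $Z$ with orthonormal rows and $ZY=0$. Then $Z\Gamma$ is a standard Gaussian matrix, and $\|(\Gamma-Y)P\|_{HS}\gs\|Z\Gamma P\|_{HS}\gs\sqrt k\,s_{\min}(Z\Gamma)$. The function $\min_P\|Z\Gamma P\|_{HS}$ is 1-Lipschitz with mean at least $2\sqrt{nk}$, which gives the second bound.
\end{proof}

The next proposition says that no projection of rank $k$ hides more than $10n$ of exponentially many given points. The rounding in its proof is a weighted form of Maurey's empirical method \cite{Pis}.

\begin{proposition}\label{prop:gauss}
Let $2\cdot10^4\sqrt n\ls k\ls n$ and $N=\lfloor e^{k/30000}\rfloor$. There is a convex body $K=\conv\{\pm x_1,\ldots,\pm x_N\}\subset\R^n$ such that $|J(P)|<10n$ for every projection $P$ of rank $k$.
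\end{proposition}
\begin{proof}
The assumption gives $k\gs4\cdot10^8$ and $n\ls k^2/(4\cdot10^8)$; in particular $N>m$. Let $x_1,\ldots,x_N$ be independent standard Gaussian vectors.

Call a sequence $q=(q_1,\ldots,q_N)$ of positive integers \emph{admissible} if there is a set $H$ of $m$ indices with $q_i=144$ for $i\notin H$ and $\sum_{i\in H}q_i\ls2880n$. There are at most $N^m2^{2880n}$ admissible sequences. For each of them let
\[
\Lambda(q)=\bigl\{\mu\in\R^N:\ \|\mu\|_1\ls2,\ q_i\mu_i\in\mathbb Z\text{ for all }i\bigr\}.
\]
With $\theta=k/200$ we have $e^{\theta/144}-1\gs N$, and therefore
\[
|\Lambda(q)|\ls e^{2\theta}\prod_{i=1}^N\sum_{z\in\mathbb Z}e^{-\theta|z|/q_i}
=e^{2\theta}\prod_{i=1}^N\Bigl(1+\frac2{e^{\theta/q_i}-1}\Bigr)
\ls\exp\Bigl(2\theta+\frac{5760n}\theta+2\Bigr)\ls e^{k/50}.
\]
With positive probability, the following two statements hold for all $P$ of rank $k$ and all $J\subseteq[N]$ of size $m$.
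\begin{itemize}
\item[(G1)] $\sum_{j\in J}|Px_j|^2\ls36nk$.
\item[(G2)] If $q$ is admissible and the vectors $\mu^j\in\Lambda(q)$, $j\in J$, all vanish on $J$, then
\[
\sum_{j\in J}\Bigl|Px_j-\sum_{i\notin J}\mu^j_iPx_i\Bigr|^2>nk .
\]
\end{itemize}
Indeed, by Lemma \ref{lem:gauss}, (G1) fails with probability at most $N^me^{-nk}\ls e^{-nk/2}$. For (G2), fix $J$, $q$ and the $\mu^j$, condition on $(x_i)_{i\notin J}$, and apply the second bound of the lemma. Summing over the choices, (G2) fails with probability at most
\[
N^{2m}\,2^{2880n}\,e^{mk/50}\,e^{-nk/2}\ls e^{-nk/4}.
\]

Fix points which span $\R^n$ and satisfy (G1) and (G2). Suppose that $J\subseteq J(P)$ has size $m$. Let $H$ be the set of the $m$ indices with the largest values of $|Px_i|$. By (G1), $|Px_i|^2\ls3.6k$ for $i\notin H$. Put $q_i=144$ for $i\notin H$, and $q_i=144+\lfloor40|Px_i|^2/k\rfloor$ for $i\in H$. Then $q$ is admissible by (G1), and $|Px_i|^2/q_i\ls k/40$ for all $i$.

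Let $j\in J$. By \eqref{eq:hull}, $Px_j=\sum_{i\notin J}\lambda_iPx_i$ with $\sum_i|\lambda_i|\ls1$. Round the $\lambda_i$ independently to adjacent multiples $\mu_i$ of $1/q_i$ so that $\E\mu_i=\lambda_i$, and put $\mu_i=0$ on $J$. Then $\E|\mu_i|=|\lambda_i|$ and $\operatorname{Var}\mu_i\ls|\lambda_i|/q_i$. Hence
\[
\E\|\mu\|_1\ls1,\qquad\E\Bigl|Px_j-\sum_{i\notin J}\mu_iPx_i\Bigr|^2\ls\sum_{i\notin J}\frac{|\lambda_i|}{q_i}|Px_i|^2\ls\frac k{40}.
\]
By Markov's inequality, some outcome $\mu^j$ belongs to $\Lambda(q)$ and has squared error at most $k/10$. Adding over the $10n$ indices $j\in J$ contradicts (G2).
\end{proof}

\begin{proof}[Proof of Theorem D(ii)]
Apply Proposition \ref{prop:gauss} with $k-1$ in place of $k$. Since $k\gs9\cdot10^8$ and $10n\ls k^2$, Corollary \ref{cor:count} gives
\[
\II_{n-k}(K)\gs\frac{\lfloor e^{(k-1)/30000}\rfloor}{10n}\gs e^{k/40000}.
\]
The upper bound follows from Lemma \ref{lem:projection}(c) and the estimate $\II_0(L)\ls2^{k+O(\log k)}$ for all convex bodies $L\subset\R^k$ \cite[Theorem 2]{Gor}.
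\end{proof}

\end{document}
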